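# Separation of *c*-axis and *ab*-plane distortions about Co in YBa₂(Cu₁₋ₓCoₓ)₃O₇₋δ thin films using polarized XAFS

Claude

*Autonomous unpublished manuscript*

## Abstract

We have derived what polarized X-ray Absorption Fine Structure (XAFS) can establish about the off-center displacement of Co in YBa₂(Cu₁₋ₓCoₓ)₃O₇₋δ films. The Co–Ba peak alone, measured in two polarizations, gives every moment of the symmetrized displacement distribution through fourth order, whatever the shape of that distribution. The *c*-axis and *ab*-plane mean-square displacements are obtained separately, with a systematic error below 2% for displacements up to 0.5 Å in a cage of known size. The fourth moments distinguish ⟨110⟩ from ⟨100⟩ displacements and give the displaced fraction. If the two components are independent, the whole *c*-axis distribution is recovered exactly. Polarization is essential: a 0.2 Å ⟨110⟩ displacement has exactly the same powder Ba signal as a displacement with a 0.13 Å *c*-axis component. The results assume an isolated Ba peak and Ba motion that is independent of the Co displacement. No spectra are reanalyzed.

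## I. Introduction

Cobalt in YBa₂Cu₃O₇₋δ (YBCO) occupies mainly the Cu(1) chain site, and its surroundings are strongly distorted. XAFS on powders led to a model in which some of the Co atoms form zigzag chains and move off center along ⟨110⟩ [1,2]. The average structure has been refined by neutron diffraction [3].

Bauer *et al.* [4] measured *c*-axis films in two polarizations. They found short, well-ordered Co–O bonds, and further neighbor peaks even weaker than those of the powders. A ⟨110⟩ displacement could not account for the loss of the Co–Cu(2) peak, and they considered three other causes:

- a sideways shift of O(4), which weakens the forward scattering along Co–O(4)–Cu(2);
- a Co displacement of about 0.1 Å along *c*;
- a Debye–Waller parameter of about 0.1 Å.

Their fits to the further neighbors were poor, and the distortion was left undetermined. Films with *a*-axis orientation were measured later [5], but we know of no analysis that separates these causes without a structural model.

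The usual methods do not provide such a separation. Cumulant analysis [6] gives moments of the scalar distance. Displacements perpendicular to a bond can be found by comparing XAFS and diffraction distances [7], but diffraction does not give the local distance about a dilute dopant. Polarization is normally used to select bonds that point in different directions [8,9], which are then fitted to a model. Reverse Monte Carlo methods [10] produce three-dimensional configurations, but do not show which of their features the data fix.

In this paper we use polarization within a single shell. The Ba neighbors lie obliquely to the *c*-axis, so both polarizations see the same atoms. A displacement changes the distance of each Ba atom and also its polarization factor, and the correlation between the two changes reveals the direction of the displacement. We turn this observation into inversion formulas with error bounds. To our knowledge these are new.

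The signals are defined in Sec. II and the assumptions are listed in Sec. III. Section IV contains the moment formulas and a comparison with powders. Particular distortions are treated in Sec. V, and the use of a finite $k$ range in Sec. VI. Our conclusions are given in Sec. VII.

## II. Polarized XAFS

Let $\mathbf v$ be the vector from Co to a Ba neighbor and let $r=|\mathbf v|$. For polarization $\hat{\mathbf P}$, the standard single-scattering expression at the $K$-edge is

$$k\chi(k)=3NS_0^2\,\mathrm{Im}\Big[F(k)\Big\langle(\hat{\mathbf P}\cdot\hat{\mathbf v})^2\,\frac{e^{iqr}}{r^2}\Big\rangle\Big],\qquad q=2k+\frac{2i}{\lambda(k)} . \tag{1}$$

Here $N$ is the number of Ba neighbors, $S_0^2$ is the amplitude reduction factor, $\lambda$ is the mean free path, and $F$ contains the backscattering amplitude and phase shifts. The average runs over all Co–Ba pairs. We define

$$X=v_z^2,\qquad Y=v_x^2+v_y^2,\qquad S=X+Y=r^2,$$

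$$Z_c(q)=\langle XS^{-2}e^{iqr}\rangle,\qquad Z_{ab}(q)=\langle YS^{-2}e^{iqr}\rangle . \tag{2}$$

A twinned film gives $Z_c$ for $\hat{\mathbf P}\parallel c$ and $Z_{ab}/2$ for $\hat{\mathbf P}\perp c$. A powder gives only the sum $Z=Z_c+Z_{ab}$.

Curved-wave theory replaces $F\cos^2\theta$ by $F_\parallel\cos^2\theta+F_\perp\sin^2\theta$ [8]. This mixes $Z_c$ and $Z_{ab}$ through a matrix of determinant $(F_\parallel-F_\perp)(F_\parallel+2F_\perp)/2$, so the mixing can be undone when $F_\perp$ is small and known.

Both functions in Eq. (2) are Fourier transforms of measures on a bounded range of $r$. They are therefore entire, and their values on any $k$ interval determine those measures. Multiplying the measures by $S^2g(S)$ or by $Sg(S)$ shows that the data determine

$$\langle Xg(S)\rangle,\qquad \langle Yg(S)\rangle,\qquad \langle g(S)\rangle \tag{3}$$

for every continuous function $g$. The condition $\langle1\rangle=1$ fixes the common scale, so $NS_0^2$ is not needed.

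## III. Model details

The eight Ba neighbors of Cu(1) lie at $(\pm A,\pm A,\pm B)$. We reflect each pair vector into the first octant and write

$$\mathbf v=(A,A,B)-\mathbf u,\qquad \mathbf u=(x,y,z),\qquad \rho^2=x^2+y^2 .$$

We put $\alpha=A^2$, $\beta=B^2$ and $R^2=2\alpha+\beta$. Numerical examples use the nominal values $A=1.94$ Å and $B=2.16$ Å, for which $R=3.49$ Å. We make three assumptions.

**(i)** The amplitude and phase of the Ba contribution have been isolated, and $F$ and $\lambda$ are known and do not vary with $r$ across the peak.

**(ii)** The distribution of $\mathbf u$ is unchanged when the sign of any one component is reversed.

**(iii)** The displacement is bounded: $|\mathbf u|\le U<\min(A,B)$.

Assumption (ii) places no restriction on the Co displacements. In a fixed cage, the reflections of the eight corners supply all eight sign combinations with equal weight. It also holds if the Ba atoms have mirror-symmetric displacements of their own that are independent of the Co displacement. A uniform relaxation of the cage is included in $A$ and $B$.

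Isotropic Gaussian motion with a known variance $\sigma^2$ per component can be removed exactly, so $U$ need only bound the static displacement. For a polynomial $f(\mathbf v)$, the static average of $f$ equals the measured average of $e^{-\sigma^2\nabla^2/2}f$. The series terminates. It involves only averages of the form (3), because

$$\nabla^2(XS^n)=2S^n+2n(2n+5)XS^{n-1},\qquad \nabla^2S^n=2n(2n+1)S^{n-1}.$$

These polynomial averages determine the static measures, which have bounded support.

## IV. Results

### A. Moments of the displacement

From Eq. (3) we form, for $n=2,3,4$,

$$K_c^{(n)}=\big\langle(X-\langle X\rangle)(S-\langle S\rangle)^{n-1}\big\rangle,\qquad K_{ab}^{(n)}=\big\langle(Y-\langle Y\rangle)(S-\langle S\rangle)^{n-1}\big\rangle .$$

With $\langle X\rangle$ and $\langle Y\rangle$ these are eight measured numbers. There are also eight unknowns: $A$, $B$, and the six moments that tetragonal symmetry allows through fourth order,

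$$m_z=\langle z^2\rangle,\quad m_\rho=\langle\rho^2\rangle,\quad M_1=\langle z^4\rangle,\quad M_2=\langle z^2\rho^2\rangle,\quad M_3=\langle\rho^4\rangle,\quad M_4=4\langle x^2y^2\rangle .$$

**Result 1.** *For every distribution satisfying (ii) and (iii),*

$$\langle X\rangle=\beta+m_z,\qquad \langle Y\rangle=2\alpha+m_\rho, \tag{4}$$

$$m_z=\frac{K_c^{(2)}}{4\beta+c_z},\qquad m_\rho=\frac{K_{ab}^{(2)}}{4\alpha+c_\rho},\qquad |c_z|,|c_\rho|\le U^2 . \tag{5}$$

*Suppose also that $\alpha\le\beta\le1.25\alpha$, as in YBCO, and that $U^2\le\alpha/10$. Put $\hat m_z=K_c^{(2)}/4\beta$, $\hat m_\rho=K_{ab}^{(2)}/4\alpha$, and*

$$\begin{aligned}
L_1&=\tfrac14K_c^{(3)}+\hat m_z\,[3\beta\hat m_z+(\alpha+2\beta)\hat m_\rho], & L_3&=K_c^{(4)}/16\beta,\\
L_2&=\tfrac14K_{ab}^{(3)}+\hat m_\rho\,[3\alpha\hat m_\rho+(2\alpha+\beta)\hat m_z], & L_4&=K_{ab}^{(4)}/16\alpha .
\end{aligned}$$

*Then the formulas*

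$$M_2\simeq\frac{3L_3-L_1}{8\alpha-2\beta},\quad M_1\simeq\frac{L_3-3\alpha M_2}{\beta},\quad M_3\simeq\frac{L_2-(2\alpha+\beta)M_2}{3\alpha},\quad M_4\simeq\frac{L_4-3\beta M_2}{\alpha}-M_3, \tag{6}$$

*applied in this order, each have an error of at most $9(U/A)^2\langle u^4\rangle$.*

To derive this, note that $X=\beta-2Bz+z^2$ and $Y=2\alpha-2A(x+y)+\rho^2$. Averaging gives Eq. (4). We then write

$$X-\langle X\rangle=p_c-\ell_c,\qquad Y-\langle Y\rangle=p_{ab}-\ell_{ab},$$

where

$$p_c=z^2-m_z,\quad p_{ab}=\rho^2-m_\rho,\quad \ell_c=2Bz,\quad \ell_{ab}=2A(x+y).$$

Let $h_c=4\beta z^2$ and $h_{ab}=4\alpha\rho^2$, and let $p$, $\ell$ and $h$ be the sums of the $c$ and $ab$ parts. In particular $p=u^2-\langle u^2\rangle$, so that $\langle p\rangle=0$ and $|p|\le U^2$.

We first average over the signs of $x$, $y$ and $z$. This leaves the $p$'s unchanged and removes all terms of odd degree in the $\ell$'s. It replaces $\ell_j\ell$ by $h_j$ and $\ell^2$ by $h$, where $j$ is $c$ or $ab$. Expanding $(p_j-\ell_j)(p-\ell)^{n-1}$ therefore gives the exact identities

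$$\begin{aligned}
K_j^{(2)}&=\langle h_j\rangle+\langle p_jp\rangle,\\
K_j^{(3)}&=\langle p_jh\rangle+2\langle p\,h_j\rangle+\langle p_jp^2\rangle,\\
K_j^{(4)}&=\langle\ell_j\ell^3\rangle+3\langle p_jp\,h\rangle+3\langle p^2h_j\rangle+\langle p_jp^3\rangle .
\end{aligned}\tag{7}$$

Now $|\langle p_cp\rangle|=|\langle z^2p\rangle|\le U^2m_z$, and likewise $|\langle p_{ab}p\rangle|\le U^2m_\rho$. The first line of Eq. (7) thus gives Eq. (5).

The leading terms of the other two lines are

$$\begin{aligned}
\tfrac14\langle p_ch+2p\,h_c\rangle&=3\beta(M_1-m_z^2)+(\alpha+2\beta)(M_2-m_zm_\rho),\\
\tfrac14\langle p_{ab}h+2p\,h_{ab}\rangle&=3\alpha(M_3-m_\rho^2)+(2\alpha+\beta)(M_2-m_zm_\rho),\\
\langle\ell_c\ell^3\rangle&=16\beta\,(\beta M_1+3\alpha M_2),\\
\langle\ell_{ab}\ell^3\rangle&=16\alpha\,[\alpha(M_3+M_4)+3\beta M_2].
\end{aligned}\tag{8}$$

The last of these uses $\langle(x+y)^4\rangle=M_3+M_4$. If the remaining terms of Eq. (7) are dropped and $m$ is replaced by $\hat m$, the solution of Eq. (8) is Eq. (6).

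It remains to bound the errors. Put $E=U^2\langle u^4\rangle$. The Cauchy–Schwarz inequality gives $\langle|p_jp|\rangle\le\langle u^4\rangle$, and we also have $\langle p^2\rangle\le\langle u^4\rangle$ and $h\le4\beta U^2$.

- The terms dropped from $K_j^{(3)}$ are at most $E$.
- Each $\hat m$ has a relative error of at most $U^2/4\alpha\le1/40$. The exact values of the products in $L_1$ and $L_2$ are at most $3\beta\langle u^4\rangle$, so using $\hat m$ changes them by less than $1.9E$.
- The terms dropped from $K_c^{(4)}$ are at most $(24\beta+U^2)E$. Those dropped from $K_{ab}^{(4)}$ are at most $(12\alpha+12\beta+U^2)E$.

The errors in $L_1,\dots,L_4$ are therefore below $2.2E$, $2.2E$, $1.6E$ and $1.7E$. Since $8\alpha-2\beta\ge5.5\alpha$, the errors in $M_2$, $M_1$, $M_3$ and $M_4$ are below $1.3$, $5.5$, $2.2$ and $8.8$ times $E/\alpha$. This completes the derivation.

For $U=0.5$ Å, neglecting $c_z$ and $c_\rho$ in Eq. (5) costs at most 1.7%. If the local cage size is not known, Eq. (4) allows $\beta$ and $\alpha$ to be replaced by $\langle X\rangle$ and $\langle Y\rangle/2$. This adds errors of the same relative order $(U/A)^2$.

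Equation (5) also contains an exact test. **The *c*-axis displacement vanishes if and only if $K_c^{(2)}=0$**, whatever the in-plane distortion may be.

The fourth moments describe the type of distortion. Suppose that a fraction $f$ of the Co is displaced in the plane by $\rho_0$, at an angle $\varphi$ to the $a$-axis. Then

$$f=m_\rho^2/M_3,\qquad \rho_0^2=M_3/m_\rho,\qquad \sin^22\varphi=M_4/M_3 .$$

The last ratio is 1 for ⟨110⟩ and 0 for ⟨100⟩. The covariance $M_2-m_zm_\rho$ shows whether the *c*-axis and in-plane displacements tend to occur on the same atoms.

The method applies to other eight-atom cages, including the A-cation cage about a B site in a perovskite. Consider a box with squared half-edges $\alpha_1,\alpha_2,\alpha_3$, measured in three polarizations, and put $M_{ij}=\langle u_i^2u_j^2\rangle$. To the same order of accuracy, Eq. (7) gives

$$\sum_j(\alpha_j+2\alpha_i)M_{ij}\qquad\text{and}\qquad \alpha_iM_{ii}+3\sum_{j\ne i}\alpha_jM_{ij}.$$

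Three times the second expression minus the first is $2\sum_{j\ne i}c_{ij}M_{ij}$, with $c_{ij}=4\alpha_j-\alpha_i$. The determinant of these three equations is proportional to $c_{12}c_{23}c_{31}+c_{21}c_{32}c_{13}$. It is nonzero whenever all edge ratios are less than 2, and all six $M_{ij}$ then follow.

The scheme stops at fourth order. At sixth order it supplies four equations for six tetragonal moments.

### B. Comparison with powder spectra

The powder Ba peak does not determine even the second moments.

**Result 2.** *A displacement $d$ along ⟨110⟩ in the cage $(A,B)$ gives the same $Z(q)$, at every $q$, as the displacement $(d/\sqrt2,\,0,\,Ad/\sqrt2B')$ in the cage $(A,B')$, where*

$$B'^2+\frac{\alpha d^2}{2B'^2}=\beta+\frac{d^2}{2}. \tag{9}$$

In the first model, $S$ takes the values $R^2+d^2$ and $R^2+d^2\pm2\sqrt2Ad$ with weights $\frac12,\frac14,\frac14$. In the second, $S=2\alpha+B'^2+x^2+z^2\pm2Ax\pm2B'z$, with $Ax=B'z=Ad/\sqrt2$. This has the same splitting and the same weights, and Eq. (9) makes the centers equal. Since $Z$ depends only on the distribution of $S$, the result follows.

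For $d=0.2$ Å, the second displacement is $(0.141,0,0.127)$ Å, and $B'$ exceeds $B$ by only 0.001 Å. Thus a powder Ba peak that fits a ⟨110⟩ distortion is equally consistent with a *c*-axis component larger than the one considered in Ref. [4]. In a film the two are distinct, with $K_c^{(2)}=0$ and $0.30$ Å⁴, respectively.

## V. Models for possible cobalt distortions

In the displacement models simulated in Ref. [4], the *c*-axis and in-plane components are statistically independent. For such models the inversion is exact.

**Result 3.** *If $z$ is independent of $(x,y)$, the two polarized signals determine $B$, the distribution of $z$, and the distribution of $Y$. Suppose in addition that $A$ is known and that all in-plane displacements have one direction $\varphi\in[0,\pi/4]$, up to symmetry. Then the signals also determine the distribution of $\rho$, and $\varphi$ unless $\rho\equiv0$.*

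Put $\phi_X(\omega)=\langle e^{i\omega X}\rangle$, and define $\phi_Y$ in the same way. Independence gives

$$\langle e^{i\omega S}\rangle=\phi_X\phi_Y,\qquad \langle Xe^{i\omega S}\rangle=-i\phi_X'\phi_Y .$$

Both left-hand sides are known from Eq. (3). Near $\omega=0$ we may divide them and integrate:

$$\phi_X(\omega)=\exp\left[i\int_0^\omega\frac{\langle Xe^{itS}\rangle}{\langle e^{itS}\rangle}\,dt\right]. \tag{10}$$

This use of a logarithmic derivative is familiar from Kotlarski's identification lemma in statistics [11]. Since $X$ is bounded, $\phi_X$ is entire, and Eq. (10) fixes the distribution of $X$. Then $B=\langle\sqrt X\rangle$ and $z=B-\sqrt X$. Division by $\phi_X$ gives $\phi_Y$ near zero, and hence the distribution of $Y$.

For the second part, $Y$ has four equally weighted branches,

$$Y=2\alpha+\rho^2\pm2A\rho\,w_\pm,\qquad w_\pm=\cos\varphi\pm\sin\varphi ,$$

with the two signs chosen independently. The branch $2\alpha+\rho^2-2A\rho w_+$ is strictly decreasing, because $\rho<A\le Aw_+$. If $\rho_1$ is the largest displacement, the extreme values of $Y$ are therefore $2\alpha+\rho_1^2\pm2A\rho_1w_+$. Their midpoint gives $\rho_1$. Their separation gives $w_+$, and hence $\varphi$.

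Finally, suppose that two different distributions of $\rho$ gave the same distribution of $Y$. Let $\rho_*$ be the largest point in the support of their difference. It is positive, since the difference has total mass zero. On $[0,\rho_*]$, the lowest values of $Y$ arise only from the decreasing branch near $\rho_*$ (for $\varphi=0$, from two identical copies of it). That branch is one-to-one, so the difference must vanish near $\rho_*$. This contradicts the choice of $\rho_*$.

Table I lists the values given by Eq. (7) for several distortions. Every row is distinct. A sideways shift of O(4), or disorder of Cu(2), leaves the single-scattering Ba signal unchanged. The Ba peak thus measures the Co contribution to the loss of the Co–Cu(2) peak separately from these two effects.

**Table I.** Moments of the Ba peak for possible Co distortions, with thermal motion removed. $K^{(2)}$ is in Å⁴ and $K^{(4)}$ is in Å⁸.

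| Co displacement | $K_c^{(2)}$ | $K_{ab}^{(2)}$ | $K_c^{(4)}$ | $K_{ab}^{(4)}$ |
|---|---|---|---|---|
| 0.2 Å along ⟨110⟩, any O(4) shift | 0 | 0.60 | 0 | 0.73 |
| 0.2 Å along ⟨100⟩ | 0 | 0.60 | 0 | 0.36 |
| ±0.1 Å along *c* | 0.19 | 0 | 0.03 | 0 |
| 0.2 Å along ⟨110⟩ and ±0.1 Å along *c* | 0.19 | 0.60 | 0.37 | 1.06 |
| 0.2 Å along ⟨110⟩ and a 0.1 Å Gaussian along *c* | 0.19 | 0.60 | 0.44 | 1.06 |
| (0.141, 0, 0.127) Å, as in Result 2 | 0.30 | 0.30 | 0.36 | 0.36 |

## VI. Finite $k$ range and discussion

The moments are derivatives at $q=0$, since $\langle XS^n\rangle=(-d^2/dq^2)^{n+2}Z_c|_{q=0}$. The data of Ref. [4] cover 3.5–11.5 Å⁻¹, so an extrapolation is needed. A standard interpolation argument bounds its error.

The function $W=e^{-iqR}Z_j$ satisfies $|W^{(J)}(q)|\le(R-U)^{-2}U^Je^{U|\mathrm{Im}\,q|}$. Let $P$ be the polynomial through $J$ measured values of $W$, equally spaced in $k$ and each in error by at most $\epsilon$. Put $\Delta=2(k_{\max}-k_{\min})$. On the disk $|q|\le1$ Å⁻¹,

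$$|W-P|\le\frac{e^{UH}}{(R-U)^2}\,\frac{(UD)^J}{J!}+\epsilon\left(\frac{2eD}{\Delta}\right)^{J-1}. \tag{11}$$

Here $D$ bounds the distance from the disk to the nodes, and $H$ bounds $|\mathrm{Im}\,q|$ on both. The first term is the Hermite–Genocchi remainder [12]. The second follows from the Lagrange formula, because nodes $i$ and $i'$ are at least $|i-i'|\Delta/(J-1)$ apart.

The first term falls below $\epsilon$ for some $J=o(\ln\epsilon^{-1})$. Cauchy's estimate then gives each $K^{(n)}$ with an error $\epsilon^{1-o(1)}$ as $\epsilon\to0$. The constants are large, however, and the fourth moments will require very good data.

The *c*-axis displacement can also be tested inside the measured range, with no extrapolation. Put $g(S)=e^{iq\sqrt S}/S$. Wherever $Z\neq0$, define

$$\Gamma(q)=-\frac{Z_c''(q)}{Z(q)}=\frac{\langle Xg(S)\rangle}{\langle g(S)\rangle}.$$

Let $\Gamma_0$ be its value for the same distribution of $z$ with no in-plane displacement.

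**Result 4.** *If $z\equiv0$, then $\Gamma=\beta$ at every $k$, for any in-plane distortion. If $z$ is independent of $(x,y)$ and $\Gamma_0$ is finite, then*

$$|\Gamma-\Gamma_0|\le\frac{\big\langle|g|\,|X-\Gamma_0|\,(e^{\kappa|\xi\eta|}-1)\big\rangle}{|Z|},\qquad \kappa=\frac{|q|}{4(R-U)^3}+\frac1{(R-U)^4}, \tag{12}$$

*where $\xi=X-\beta$ and $\eta=Y-2\alpha$.*

The first statement holds because $X$ is then constant. For the second, write

$$g(R^2+\xi+\eta)=\frac{g(R^2+\xi)\,g(R^2+\eta)}{g(R^2)}\,e^{\tau}.$$

The quantity $\tau$ is a mixed second difference of $\ln g$. Since $(\ln g)''=-iq/4S^{3/2}+1/S^2$ and $\sqrt S\ge R-U$, we have $|\tau|\le\kappa|\xi\eta|$. Independence and the definition of $\Gamma_0$ give $\langle(X-\Gamma_0)\,g\,e^{-\tau}\rangle=0$. Hence

$$Z(\Gamma-\Gamma_0)=\langle(X-\Gamma_0)\,g\,(1-e^{-\tau})\rangle,$$

which gives Eq. (12).

For two sites at $\pm z_0$, direct substitution gives

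$$\Gamma_0=\beta+z_0^2+2Bz_0\tanh\!\Big[\frac{iq(r_+-r_-)}{2}-\ln\frac{r_+}{r_-}\Big],\qquad r_\pm^2=2\alpha+(B\pm z_0)^2 .$$

To leading order, $\mathrm{Im}\,\Gamma_0=2Bz_0\tan(2kz_0B/R)$. For $z_0=0.1$ Å this is 0.31 Å² at $k=5$ Å⁻¹. With a simultaneous 0.2 Å ⟨110⟩ displacement, the bound (12) is about 0.03 Å² at that $k$. The in-plane distortion therefore changes the signature of the *c*-axis displacement by only about a tenth at most. In this example the signature amounts to about 3% of the undistorted Ba amplitude, so a precision near 1% is needed.

The assumptions impose three limits on an application to real films.

1. **Overlap.** The Ba peak overlaps the Cu(1) peak in one polarization, the Cu(2) peak in the other, and some oxygen multiple-scattering paths. We have not solved this separation problem. Any residue enters Eq. (11) through $\epsilon$.

2. **Correlated Ba motion.** If the Ba atoms respond to the Co displacement, assumption (ii) can fail. The Cauchy–Schwarz inequality still gives
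$$\mathrm{Var}\,X\ge\frac{[K_c^{(2)}]^2}{K_c^{(2)}+K_{ab}^{(2)}},$$
so a nonzero $K_c^{(2)}$ still proves a spread in the Co–Ba height. A zero value no longer excludes one.

3. **Co on Cu(2).** Such atoms have four Ba neighbors at a height smaller by about 0.17 Å. A 20% occupancy, the upper limit of Ref. [4], would supply one ninth of the pairs and add about 0.003 Å² to the height variance. This should be compared with 0.01 Å² for a 0.1 Å displacement.

## VII. Conclusion

We have shown that the two polarizations already used for Co-substituted YBCO films contain enough information, under the assumptions of Sec. III, to identify the Co displacement from the Ba peak alone. For an arbitrary distribution they give the *c*-axis and *ab*-plane mean-square displacements and all four fourth moments, with explicit error bounds. For independent components they give the complete *c*-axis distribution exactly. They give the complete in-plane distribution as well when it has a single direction and the cage width is known. The powder Ba peak cannot separate the two components at any precision.

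These results replace the comparison of trial structures by a direct inversion, in which a displacement of Co along *c* is distinguished from a bending of the Co–O(4)–Cu(2) unit. We have not established which distortion is present in the films of Ref. [4]. That requires applying the formulas to measured spectra.
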